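\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\zb}{{\bar z}}

\begin{document}

\title{A note on rotational symmetry of quasi-Einstein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note concerns the quasi-Einstein equation
\begin{equation}\label{qe}
\operatorname{Ric}+\tfrac12\mathcal L_Xg-\tfrac1m X^\flat\otimes X^\flat=\lambda g,
\qquad 0<m\le\infty,
\end{equation}
on a closed connected oriented surface. For $m=\infty$ it is the Ricci
soliton equation. Its solutions have been classified for $m\ge2$. We extend
the classification of shrinking and steady solutions ($\lambda\ge0$) to
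$m>2-\varepsilon$ for some $\varepsilon>0$ (Theorem \ref{main}). This follows
from two facts which hold throughout the remaining range $0<m<2$. For any
$\lambda$, a solution close to a rotationally symmetric one is rotationally
symmetric (Proposition \ref{local}). For $\lambda\ge0$, the space of solutions
on $S^2$ is compact (Proposition \ref{compact}). We do not obtain the
classification for all $m\in(0,2)$.

Call a solution on $S^2$ \emph{symmetric} if it is invariant under a
nontrivial circle action. Hamilton \cite{Ha} showed that a Ricci soliton on a
closed surface has constant curvature. Chen, Lu and Tian \cite{CLT} reproved
this for gradient shrinkers without uniformization, by finding a circle action
and then integrating an ordinary differential equation. From now on $m$ is
finite, and we put $k=m/2$. If $X$ is a gradient then $X=0$, by Case, Shu and
Wei \cite{CSW}. Colling, Dunajski, Kunduri and Lucietti
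\cite[Theorem 1.1]{CDKL} found all the other symmetric solutions. With
$\rho=1+x^2$ they have the form
\begin{equation}\label{model}
g=\frac{dx^2}{b}+b\,dy^2,\qquad X^\flat=-\frac m\rho\,(x\,dx-b\,dy),\qquad
b=\frac{cF}{\rho^{k}}-\frac{\lambda\rho}{m+1}.
\end{equation}
Here $c>0$ is a constant, $F(x)$ is the even function with $F(0)=1$ and
$F''=-2k\rho^{k-1}$, the variable $x$ runs between two adjacent simple zeros
of $b$, and $y$ is periodic. So the classification comes down to finding the
circle action. Dunajski and Lucietti \cite{DL} did this for $m=2$, the case of
extremal horizons, and Colling and Dunajski \cite{CD} for $m>2$ (and for
$m<0$). The outcome, \cite[Corollary 1.2]{CD}, is that for $m\ge2$ every
solution has $X=0$ or is given by (\ref{model}). Their proofs use an integral
identity whose integrand is indefinite when $0<m<2$, and to our knowledge no
value of $m$ in this interval has been settled before. For $m=2$ and
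$\lambda=0$, local uniqueness had been obtained earlier by Chru\'sciel, Szybka
and Tod \cite{CST}. They used the work of Jezierski and Kami\'nski \cite{JK}
for high Fourier modes and a numerical computation for low ones; see
\cite{BGKW} for $\lambda\ne0$. Unlike \cite{CLT}, we use uniformization
freely.

\vskip .2cm

In a local complex coordinate write $g=2\Theta|dz|^2$ and
$X^\flat=-m(p\,d\zb+\bar p\,dz)$, and let $K$ be the Gauss curvature. The
functions
\[
N=\frac{|p|^2}{\Theta}=\frac{|X|^2}{2m^2},\qquad n=N+\frac{\lambda}{4k+2},\qquad
\sigma=\frac{p_z}{\Theta}-N,\qquad \Psi=\sigma+2n
\]
do not depend on the coordinate. Note that
\begin{equation}\label{psi}
\Psi\Theta=p_z+|p|^2+\frac{\lambda\Theta}{m+1}.
\end{equation}
The potential $u$ in the next lemma appears in \cite{CST} and \cite{CDKL}, and
(\ref{vekua}) is a complex form of the prolongation of (\ref{qe}) in \cite{NR}
and \cite{CDKL}. The nonvanishing of $\Psi$ is proved in \cite{CST} for $m=2$,
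$\lambda=0$.

\begin{lemma}\label{complex}
Let $(g,X)$ solve (\ref{qe}) on $S^2$. There is a smooth complex function $w$,
unique up to a constant, with $w_\zb=p$. If $u=e^w$, then
$V=\Theta^{-1}u_\zb\,\partial_z$ is a holomorphic vector field, and
\begin{gather}
K=\lambda+m\,\frac{\re p_z+|p|^2}{\Theta},\qquad
-\bigl(\log(\Theta|u|^m)\bigr)_{z\zb}=\lambda\Theta+m|p|^2,\label{trace}\\
n_\zb=p\bar\sigma,\qquad
\sigma_\zb=-p\bigl((k+2)\sigma+(k+1)\bar\sigma+(4k+2)n\bigr),\label{system}\\
\Psi_\zb=-p\bigl((k+2)\Psi+(k-1)\bar\Psi\bigr).\label{vekua}
\end{gather}
If $\lambda\ge0$, then $\Psi$ has no zero.
\end{lemma}

\begin{proof}
Every $(0,1)$-form on $S^2$ is $\bar\partial$-exact, which gives $w$. The
$\zb\zb$ component of (\ref{qe}) is $(p/\Theta)_\zb=-p^2/\Theta$. This says
that $V$ is holomorphic, and it gives $n_\zb=p\bar\sigma$. The $z\zb$
component is the first equation of (\ref{trace}), and the second follows from
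$K\Theta=-(\log\Theta)_{z\zb}$. Differentiating
$p_z/\Theta=(p/\Theta)_z+(\log\Theta)_z\,p/\Theta$ we find
\[
(p_z/\Theta)_\zb=-p\,(2p_z/\Theta+K).
\]
Substituting for $K$ gives the rest of (\ref{system}), and then (\ref{vekua}).

By (\ref{vekua}), $\bar\partial\Psi$ is $\Psi$ times a bounded $(0,1)$-form.
Write this form as $\bar\partial h$ with $h\in W^{1,4}$. Then $e^{-h}\Psi$ is
holomorphic, hence constant. By Gauss--Bonnet,
\begin{equation}\label{gb}
\int(\lambda+mN)\,dA=4\pi .
\end{equation}
So for $\lambda\ge0$ we have
$\int\Psi\,dA=\int(N+\frac{\lambda}{m+1})\,dA>0$, and the constant is not
zero.
\end{proof}

\vskip .2cm

For the solution (\ref{model}) we use $z=t+iy$, where $dt=dx/b$. Then
\[
\Theta=b/2,\qquad u=x+i,\qquad V=\partial_z,\qquad n=\tfrac c2f_0,\qquad
\sigma=(x-i)n',
\]
where a prime is $d/dx$, and $f_0=\rho^{-k-1}F$ and $f_1=\rho^{-k-1}x$ are the
even and odd solutions of
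\begin{equation}\label{ode}
\rho f''+(2k+4)xf'+(4k+2)f=0 .
\end{equation}
The function $\rho^{k+2}f_0'$ vanishes at $0$ and has derivative $-(4k+2)F$.
As $F$ is concave, on $x>0$ this function first decreases and then increases.
So $0$ is the only local maximum of $f_0$. Since $b/2\rho$ differs from $n$ by
a constant, the range of $x$ in (\ref{model}) is an interval $[-x_1,x_1]$, and
$f_0'<0$ on $(0,x_1]$. We take $t=0$ at $x=0$. The sign of $\alpha$ in the
next lemma will rule out all nonzero Fourier modes at once.

\begin{lemma}\label{sign}
Let $0<m\le2$. For the solution (\ref{model}) and $0<|x|\le x_1$, define real
functions $\alpha,\beta$ by
\[
\alpha+i\beta=\frac{qf_0-f_0'}{f_1'-qf_1},\qquad q=\frac{\sigma'}{\sigma}.
\]
Then $\beta>0$, $x\alpha>0$, and $\alpha/\beta=O(x)$ as $x\to0$.
\end{lemma}

\begin{proof}
Let $Y=-(4k+2)xf_0/f_0'$, a smooth even function with $Y(0)=1$. By
(\ref{ode}),
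\[
q=\frac{Y-(2k+3)x^2}{x\rho}+\frac i\rho .
\]
So $f_1'-qf_1\neq0$, and $\alpha+i\beta$ is a positive multiple of
\[
(qf_0-f_0')(f_1'-\bar qf_1)
=\frac{-f_0'f_1}{(4k+2)\rho^2x^3}\,Q+i\,\frac{f_0f_1'-f_0'f_1}{\rho},
\]
where
\[
Q=\bigl(Y^2-(2k+3)x^2Y+(4k+2)\rho x^2\bigr)(1+2x^2-Y)-x^2Y .
\]
The Wronskian $f_0f_1'-f_0'f_1$ equals $\rho^{-k-2}$, the function
$-f_0'f_1/x^2$ is positive and bounded, and $Q=O(x^2)$. It remains to show
$Q>0$ for $x>0$. Expanding both sides, one checks that
\[
Q=(\rho-Y)\Bigl(\bigl(Y-(k+2)x^2\bigr)^2+k(2-k)x^4+(4k+2)x^2\Bigr)+2k\rho x^4 .
\]
Since $k\le1$ we have $F'\le-2kx\rho^{k-1}$ for $x>0$. Also $F\le1$. Hence
\[
\rho^{2k}f_0'\,(\rho-Y)=(\rho^kF)'\le2kx\rho^{k-1}(F-\rho^k)<0 .
\]
So $\rho-Y>0$ and $Q>0$.
\end{proof}

\begin{proposition}\label{local}
Let $(g_\nu,X_\nu,m_\nu,\lambda_\nu)$ be solutions of (\ref{qe}) on $S^2$
which converge smoothly to a symmetric solution $(g,X,m,\lambda)$, with
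$0<m\le2$ and $\lambda\in\mathbb R$. Then $(g_\nu,X_\nu)$ is symmetric for all
large $\nu$.
\end{proposition}

\begin{proof}
Suppose, after passing to a subsequence, that none of them is symmetric. In
particular $X_\nu\not\equiv0$. After diffeomorphisms tending to the identity,
all $g_\nu$ are conformal to $g$.

\vskip .1cm
\emph{Case 1: $X\not\equiv0$.} The limit is (\ref{model}), and we may assume
$u_\nu\to x+i$. The field $V=\partial_z$ has simple zeros at the two poles.
Applying M\"obius maps tending to the identity, and multiplying $u_\nu$ by
constants tending to $1$, we arrange that $V_\nu=\partial_z$. Put
$\varphi=\log\Theta$, and let a dot denote $\partial_y$. Differentiating
$w_\zb=e^{\varphi-w}$ and (\ref{trace}) gives, for each $\nu$,
\begin{equation}\label{lin}
\begin{split}
\dot w_\zb&=p(\dot\varphi-\dot w),\\
-(\dot\varphi+m\re\dot w)_{z\zb}
&=\lambda\Theta\dot\varphi+2m|p|^2(\dot\varphi-\re\dot w).
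\end{split}
\end{equation}
This is a linear elliptic system on $S^2$ for the smooth functions $\dot w$
and $\dot\varphi+m\re\dot w$, and its coefficients converge smoothly. By
assumption $M_\nu=\max(|\dot w_\nu|+|\dot\varphi_\nu|)$ is positive. So a
subsequence of $(\dot w_\nu,\dot\varphi_\nu)/M_\nu$ converges smoothly to a
nonzero limit. For the rest of Case 1 we write
$\dot a=\lim M_\nu^{-1}\partial_ya_\nu$ for any quantity $a_\nu$ built from
the $\nu$th solution. Every such $\dot a$ has mean zero on each circle
$t=\mathrm{const}$. We shall show that $\dot w=\dot\varphi=0$, a
contradiction.

On the two open hemispheres $x\ne0$, poles included, we have
$\im\sigma=-n'\ne0$. So on their compact subsets, for large $\nu$, we can
define smooth real functions $x_\nu,B_\nu,C_\nu$ by
\begin{equation}\label{osc}
n=f(x),\qquad \sigma=s(x),\qquad\text{where}\quad
f=Bf_1+Cf_0,\quad s=(x-i)f' .
\end{equation}
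Here the index $\nu$ is suppressed, $f_0,f_1$ are taken with the parameter
$k_\nu$, and primes are derivatives at fixed $B,C$. Indeed
$x=-\re\sigma/\im\sigma$, and then $f(x)$ and $f'(x)$ determine $B$ and $C$.
By (\ref{ode}),
\[
(x+i)s'=-(k+2)s-(k+1)\bar s-(4k+2)f .
\]
Therefore (\ref{system}) becomes
\[
f_1B_\zb+f_0C_\zb=f'\eta,\qquad (x-i)(f_1'B_\zb+f_0'C_\zb)=s'\eta,
\]
where $\eta=(x+i)\bigl(w-\log(x+i)\bigr)_\zb$. For the limit solution $B$ and
$C$ are constant and $\eta=0$. Hence
\begin{equation}\label{BC}
f_1\dot B_\zb+f_0\dot C_\zb=n'\dot\eta,\qquad
f_1'\dot B_\zb+f_0'\dot C_\zb=qn'\dot\eta .
\end{equation}
Eliminating $\dot\eta$ gives $\dot B_\zb=(\alpha+i\beta)\dot C_\zb$, that is,
\begin{equation}\label{cr}
\dot B_t=\alpha\dot C_t-\beta\dot C_y,\qquad
\dot B_y=\beta\dot C_t+\alpha\dot C_y .
\end{equation}

We need the behaviour at the equator. From (\ref{osc}),
\begin{gather*}
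n'\dot x=\re\dot\sigma+x\im\dot\sigma,\\
f_1\dot B+f_0\dot C=\dot n-n'\dot x,\qquad
f_1'\dot B+f_0'\dot C=-\im\dot\sigma-n''\dot x .
\end{gather*}
The functions $\dot n$ and $\dot\sigma$ are smooth on $S^2$, while $n'$ and
$f_1$ have simple zeros at $x=0$. It follows that $\dot C$ and $x\dot B$
extend smoothly across the equator.

For $t\ne0$ let
\[
I(t)=\oint\dot B\dot C\,dy,\qquad J(t)=\oint\dot B\dot C_y\,dy .
\]
Having mean zero on circles, $\dot B$ and $\dot C$ vanish at the poles, so
$I,J\to0$ as $t\to\pm\infty$. By (\ref{cr}) and integration by parts in $y$,
\[
\frac{dJ}{dt}=-\beta\oint(\dot C_t^2+\dot C_y^2)\,dy,\qquad
\frac{dI}{dt}=-\frac{2\alpha}{\beta}\,J .
\]
By Lemma \ref{sign}, the first identity gives $xJ\ge0$, and then the second
gives $dI/dt\le0$ on both hemispheres. Near the equator $J=O(1/x)$ and
$\alpha/\beta=O(x)$, so $I$ is bounded. Since $xI$ is smooth, $I$ is smooth
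across $t=0$. Thus $I$ is monotone on $\mathbb R$ and vanishes at both ends.
So $I=0$, hence $J=0$, and $\dot C$ is constant on each hemisphere. By
(\ref{cr}) so is $\dot B$. Having mean zero, both vanish.

Now $\dot x=\dot\sigma/\sigma'$ is smooth across the equator, because
$\sigma'(0)\ne0$. Also $\dot\eta=0$ by (\ref{BC}). So $\dot w-\dot x/(x+i)$ is
holomorphic on $S^2$ with mean zero, and therefore $\dot u=\dot x$ is real.
Since $\dot u_\zb=\Theta\dot\varphi$ is also real, $\dot u$ does not depend on
$y$. Hence $\dot u=0$, and $\dot w=\dot\varphi=0$.

\vskip .1cm
\emph{Case 2: $X\equiv0$.} Now $g$ is round, with curvature $\lambda>0$. We
use the Kazdan--Warner identity in the form of \cite{BE}: for every metric on
$S^2$ and every conformal vector field $Z$,
\begin{equation}\label{kw}
\int Z(K)\,dA=0 .
\end{equation}
Normalize $w_\nu$ to have mean zero, so that $w_\nu\to0$, and let
$\epsilon_\nu=\|V_\nu\|$. Along a subsequence $V_\nu/\epsilon_\nu$ converges
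to a nonzero holomorphic field. Such a field is the $(1,0)$-gradient of a
complex first spherical harmonic $h\neq0$, and $w_\nu/\epsilon_\nu\to h$
smoothly. By (\ref{trace}),
$(K_\nu-\lambda_\nu)/\epsilon_\nu\to-m\lambda\re h$. Taking $Z=\nabla\re h$ in
(\ref{kw}) gives $\re h=0$. Thus $K_\nu-\lambda_\nu=o(\epsilon_\nu)$ in
$C^\infty$.

Let $z=t+iy$ be a cylinder coordinate about the axis of $\im h$. After M\"obius
maps tending to the identity, $V_\nu=c_\nu\partial_z$. Multiplying
$\epsilon_\nu$ by a fixed real constant, we may assume
$c_\nu/\epsilon_\nu\to i$. The system (\ref{lin}) holds again, with dots
denoting $\partial_y$. Let $M_\nu=\max|\dot\varphi_\nu|$. Since $\dot w_\nu$
has mean zero and $p_\nu=O(\epsilon_\nu)$, the first equation gives
$\dot w_\nu=O(\epsilon_\nu M_\nu)$. In particular $M_\nu>0$. Along a
subsequence $\dot\varphi_\nu/M_\nu\to\psi\ne0$ and
$\dot w_\nu/(\epsilon_\nu M_\nu)\to\chi$ smoothly, where
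\[
\psi_{z\zb}=-\lambda\Theta\psi,\qquad \chi_\zb=i\Theta\psi .
\]
So $\psi$ is a first harmonic with mean zero on circles, and $\psi_y$ is a
nonzero first harmonic. Moreover $\chi=-i\psi_z/\lambda$, so
$\re\chi=-\psi_y/(2\lambda)$. By (\ref{trace}),
\[
\dot K=\frac m\Theta\bigl(\re\dot w_{z\zb}+2|p|^2(\dot\varphi-\re\dot w)\bigr)
-(K-\lambda)\dot\varphi ,
\]
and hence $\dot K_\nu/(\epsilon_\nu M_\nu)\to m\psi_y/2$. Apply (\ref{kw}),
with $Z$ fixed, to the rotations of $g_\nu$ and differentiate. We obtain
\[
\int\bigl(Z(\dot K_\nu)+Z(K_\nu)\dot\varphi_\nu\bigr)\,dA_\nu=0 .
\]
Dividing by $\epsilon_\nu M_\nu$ and passing to the limit gives
$\int Z(\psi_y)\,dA=0$. This is false for $Z=\nabla\psi_y$.
\end{proof}

\vskip .2cm

We turn to compactness, and assume $\lambda\ge0$. By (\ref{trace}) and
(\ref{gb}), the curvature of the metric $|u|^mg$ is the nonnegative measure
$\mu=(\lambda+mN)\,dA$, of mass $4\pi$. When $g$ is conformal to the unit
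round metric $g_0$ we write $|u|^mg=e^Ug_0$, so that
\begin{equation}\label{U}
(2-\Delta_0U)\,dA_0=2\mu .
\end{equation}

\begin{lemma}\label{reg}
Consider solutions conformal to $g_0$ with $\lambda_\nu\ge0$,
$m_\nu\to m\in(0,\infty)$ and $\mu_\nu\to\mu_\infty$ weakly. If
$\mu_\infty(\{O\})<2\pi$, then $\nabla U_\nu$ and $\nabla w_\nu$ are bounded
in $C^\infty$ near the point $O$.
\end{lemma}

\begin{proof}
We may pass to subsequences, and we drop the index. By Lemma \ref{complex},
$h=\log\Psi$ is a smooth function on $S^2$. Let $\tilde w,\tilde h,\tilde U$
be $w,h,U$ minus their $g_0$-means. We have
$\int|\nabla w|^2dA=2\int N\,dA\le8\pi/m$, and $|h_\zb|\le(m+3)|p|$ by
(\ref{vekua}). So $\tilde w$ and $\tilde h$ are bounded in $W^{1,2}(S^2)$. By
the Moser--Trudinger inequality, $e^{|\tilde w|}$ and $e^{|\tilde h|}$ are
bounded in $L^r$ for every finite $r$. By (\ref{U}), $\tilde U$ is bounded in
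$W^{1,r}$ for $r<2$. So we may assume that all three functions converge almost
everywhere. On a small disc about $O$ the mass of $2\mu$ stays below a
constant less than $4\pi$. By the Brezis--Merle inequality
\cite[Theorem 1]{BM}, $e^{\tilde U}$ is therefore bounded in $L^r$ near $O$
for some $r>1$. All estimates below are interior estimates on such a disc.

Write $g_0=2\Theta_0|dz|^2$ and $\theta=e^{\tilde U-m\re\tilde w}\Theta_0$.
Then $\lambda\Theta=a_1\theta$ and $\Psi\Theta=a_2e^{\tilde h}\theta$ with
constants $a_1,a_2$. Both $\theta$ and $e^{\tilde h}\theta$ converge in some
$L^r$, $r>1$, to limits which are nonzero almost everywhere. Hence $a_1$ is
bounded, by (\ref{gb}). The right side of (\ref{psi}) is bounded as a
distribution, so $a_2$ is bounded too. Thus
\begin{equation}\label{weq}
w_{z\zb}+|w_\zb|^2=H,\qquad H=\Bigl(a_2e^{\tilde h}-\frac{a_1}{m+1}\Bigr)\theta,
\end{equation}
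with $H$ bounded in $L^r$ for some $r>1$.

Let $\vartheta=\im w$ and $R=e^{\re\tilde w}$. The imaginary part of
(\ref{weq}) is $\vartheta_{z\zb}=\im H$, so $\nabla\vartheta$ is bounded in
some $L^r$ with $r>2$. The real part is
\[
R_{z\zb}=R\bigl(\re H-|\vartheta_\zb|^2+2\im(\vartheta_\zb\,(\re w)_z)\bigr),
\]
whose right side is bounded in some $L^r$ with $r>1$. So $\nabla R$, and then
$\nabla w$, is bounded in some $L^r$ with $r>2$. Now (\ref{U}) and
(\ref{vekua}) give H\"older bounds for $\tilde U$ and $\tilde h$, and so for
$H$. Equation (\ref{weq}) improves an exponent $r\in(2,4)$ for $\nabla w$ to
$2r/(4-r)$. After finitely many steps $\nabla w$ is bounded in a H\"older
space. Schauder estimates for (\ref{vekua}), (\ref{U}) and (\ref{weq}) then
bound all higher derivatives.
\end{proof}

\begin{proposition}\label{compact}
Every sequence of solutions of (\ref{qe}) on $S^2$ with area $1$,
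$\lambda_\nu\ge0$ and $m_\nu\to m\in(0,\infty)$ has a subsequence which
converges smoothly, up to diffeomorphisms, to a solution.
\end{proposition}

\begin{proof}
Make each $g_\nu$ conformal to $g_0$. By Hersch's lemma \cite{He} we may
assume that $\mu_\nu$ has centre of mass $0\in\mathbb R^3$. Pass to a weak
limit $\mu_\infty$. If every atom of $\mu_\infty$ has mass less than $2\pi$,
then Lemma \ref{reg} bounds $\nabla w_\nu$ and $\nabla\log(g_\nu/g_0)$ in
$C^\infty(S^2)$. The area fixes the remaining constant, (\ref{gb}) bounds
$\lambda_\nu$, and we are done. Otherwise the centre of mass condition forces
$\mu_\infty$ to consist of two atoms of mass $2\pi$, at antipodal points
$O_\pm$. We rule this out by finding a circle on which $\Psi$ has nonzero
winding number. Below, $C$ and the constants implied by $\asymp$ do not depend
on $\nu$, and we mostly drop the index.

\vskip .1cm
\emph{Step 1: uniform bounds on a cylinder.} Among the round discs with
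$\mu_\nu$-mass at least $\pi$ and centre within distance $1$ of $O_\pm$,
choose one, $E^\pm_\nu$, of least radius. These discs shrink to $O_\pm$. Move
their centres to $O_\pm$ by M\"obius maps tending to the identity. Let
$z=t+iy$, $y\in\mathbb R/2\pi\mathbb Z$, be the cylinder coordinate with
$t\to\pm\infty$ at $O_\pm$, and put $P=\Theta|u|^m$ in this coordinate.

We claim that $\nabla w$ and $\nabla\log P$ are bounded in $C^\infty$ on the
whole flat cylinder, uniformly in $\nu$. Translations in $t$ are M\"obius
maps. So by Lemma \ref{reg} it is enough to show that, after translating any
points $t_\nu$ to $0$, no limit of the measures has an atom of mass at least
$2\pi$ on the cylinder. This is clear if $t_\nu$ is bounded. If
$t_\nu\to\pm\infty$, such an atom would give round discs $E'_\nu$ of mass at
least $3\pi/2$ which tend to $O_\pm$, with radii negligible compared with their
distance from $O_\pm$. By minimality, the radius of $E_\nu^\pm$ is at most
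twice that of $E'_\nu$. So the two discs are disjoint, and
$\mu_\infty(\{O_\pm\})\ge5\pi/2$. This proves the claim.

Let $G(t)$ and $\ell(t)$ be the means of $\log P$ and $\log|u|$ over circles.
By the claim, $P\asymp e^G$ and $|u|\asymp e^\ell$. Write $V=v\,\partial_z$
with $v=v_{-1}e^{-z}+v_0+v_1e^z$, so that $p=v\Theta/u$. Define
\[
\kappa=\lambda e^{G-m\ell},\qquad \omega_j=|v_j|\,e^{jt+G-(m+1)\ell},\qquad
D=\kappa+\omega_{-1}^2+\omega_0^2+\omega_1^2 .
\]
A prime now means $d/dt$. Averaging (\ref{trace}) and $w_\zb=p$, and using the
claim, we get
\[
G'(t)=2-\tfrac1\pi\,\mu\bigl((-\infty,t)\times S^1\bigr),
\]
\[
-G''\asymp D,\qquad |\ell'|\le C\sqrt D,\qquad |D'|\le CD .
\]
We also have the following fact.
\begin{itemize}
\item[($*$)] If $D(t_\nu)\to0$ and $G'(t_\nu)\to\gamma$, then after
translating $t_\nu$ to $0$ we have $dw\to0$ and $d\log P\to\gamma\,dt$
smoothly on compact sets.
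\end{itemize}
Indeed $p$ and $\lambda\Theta$ tend to zero on compact sets. So, modulo
constants, any limit of $w$ is holomorphic on the cylinder and any limit of
$\log P$ is harmonic, and both have bounded gradient.

Let $t_0$ be the maximum point of $G$. Then $D(t_0)\to0$. To see this, note
that $D\to0$ on compact sets and $G'(0)\to0$, by the form of $\mu_\infty$. If
$D(t_0)\ge1/C$ along a subsequence, then $|t_0|\to\infty$ and $|G'|$ is bounded
away from zero outside $[t_0-1,t_0+1]$, a contradiction. Translate $t_0$ to
$0$ and put $\delta=\sqrt{D(0)}$, so that $\delta\to0$. Let $[t_-,t_+]$ be the
largest interval containing $0$ on which
\[
D\le\delta,\qquad |G'|\le\tfrac12 .
\]
It is finite because $G'(\pm\infty)=\mp2$, and on it $\ell'\to0$ uniformly.

\vskip .1cm
\emph{Step 2: $D(t_\pm)=\delta$ for large $\nu$.} Suppose for instance that
$D(t_+)<\delta$, so that $G'(t_+)=-\frac12$. Consider the subinterval where
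$G'\le-\frac14$. There each of $\kappa,\omega_{-1},\omega_0$ which is not
identically zero has logarithmic derivative at most $-\frac15$. Likewise
$\omega_1$ has logarithmic derivative at least $\frac15$. So the integral of
$D$ over this subinterval is $O(\delta)$. But the integral of $-G''$ is
$\frac14$, a contradiction.

\vskip .1cm
\emph{Step 3: $\ell\le\max\ell(t_\pm)+C$ on $[t_-,t_+]$.} Let
$L=\max e^{\ell(t_\pm)}$, and let $\langle\cdot\rangle$ denote the mean over
circles. By ($*$), $|\langle u\rangle|\asymp e^\ell$ on $[t_-,t_+]$. Averaging
$u_\zb=v\Theta$ gives
\[
\langle u\rangle'=2v_0\langle\Theta\rangle+O(e^\ell\omega_1+e^\ell\omega_{-1}).
\]
The function $e^\ell\omega_1$ grows, and $e^\ell\omega_{-1}$ decays, at
exponential rate at least $\frac13$. So their integrals over $[t_-,t_+]$ are
$O(L\sqrt\delta)$. Since $\Theta>0$, it follows that up to an error $o(L)$ the
point $\langle u\rangle$ moves monotonically along a line in $\mathbb C$. The
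modulus is convex along a line, so $|\langle u\rangle|\le CL$.

\vskip .1cm
\emph{Step 4: the winding number.} Replacing $z$ by $-z$ if necessary, assume
$\ell(t_+)\ge\ell(t_-)$. Then $\ell(t_+)\ge\ell(0)-C$ by Step 3, while
$G(t_+)\le G(0)$ and $t_+\ge0$. Hence
\[
(\kappa+\omega_{-1}^2+\omega_0^2)(t_+)\le CD(0)=C\delta^2 ,
\]
and so $\omega_1(t_+)\asymp\sqrt\delta$ by Step 2. Translate $t_+$ to $0$. Near
the circle $t=0$ the term $v_1e^z$ dominates $v$. By ($*$), along a
subsequence,
\[
p=p_0\,e^{z+\gamma t}(1+o(1))\quad\text{in }C^1,\qquad
|p_0|\asymp\sqrt\delta,\quad|\gamma|\le\tfrac12,
\]
where $p_0$ is constant for each $\nu$. Both $|p|^2$ and $\lambda\Theta$ are
$O(\delta)$ there. So on this circle (\ref{psi}) reads
\[
\Psi\Theta=p_0\bigl((1+\tfrac\gamma2)e^{iy}+o(1)\bigr).
\]
Thus $\Psi$ has winding number one on a circle which bounds a disc in $S^2$.
This contradicts Lemma \ref{complex}.
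\end{proof}

\vskip .2cm

The two propositions, together with the known case $m\ge2$, give the
classification.

\begin{theorem}\label{main}
There is $\varepsilon>0$ with the following property. Let $(g,X)$ solve
(\ref{qe}) on a closed connected oriented surface, with $\lambda\ge0$ and
$2-\varepsilon<m<\infty$. Then either $X=0$ and $g$ has constant curvature, or
$(g,X)$ is one of the rotationally symmetric solutions (\ref{model}) on $S^2$.
\end{theorem}

\begin{proof}
Integrating the trace of (\ref{qe}) shows that $2\pi$ times the Euler
characteristic equals $\int(\lambda+\frac1{2m}|X|^2)\,dA$. So if
$X\not\equiv0$ the surface is $S^2$. Let $\mathcal E$ be the set of
$m\in(0,\infty)$ for which there is a nonsymmetric solution on $S^2$ with
$\lambda\ge0$. By \cite{DL} and \cite{CD}, $\mathcal E\subset(0,2)$.

Suppose $m_\nu\in\mathcal E$ and $m_\nu\to m>0$. Scale the corresponding
solutions to area $1$, keeping $X^\flat$ fixed. By Proposition \ref{compact} a
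subsequence converges smoothly, and by Proposition \ref{local} the limit is not
symmetric. So $\mathcal E$ is closed in $(0,\infty)$. Since $2\notin\mathcal E$,
we have $\mathcal E\subset(0,2-\varepsilon]$ for some $\varepsilon>0$. Finally,
a symmetric solution with $X\not\equiv0$ is given by (\ref{model}), by
\cite{CSW} and \cite{CDKL}.
\end{proof}

\vskip .2cm

Two consequences hold for every $m\in(0,2)$. First, a smooth limit of symmetric
solutions is symmetric, because their normalized Killing fields subconverge. So
by Proposition \ref{local}, a continuous path of solutions on $S^2$ which
contains one symmetric solution consists of symmetric solutions. Here $m>0$ and
$\lambda\in\mathbb R$ may vary along the path. In particular no new solutions
bifurcate from the family (\ref{model}). Second, there is $c(m)>0$ such that
every solution on $S^2$ with $\int|X|^2dA<c(m)$ is symmetric. Indeed
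(\ref{gb}) gives $\lambda>0$ when this scale-invariant integral is small, so
Propositions \ref{compact} and \ref{local} apply.

\vskip .2cm

One would like to know that every solution on $S^2$ is symmetric, for all $m>0$
and all $\lambda$. We have neither proved nor disproved this. The number
$\varepsilon$ comes from a compactness argument and is not explicit, and for
$\lambda<0$ our result is only local. For $\lambda\ge0$ and $m$ in a compact
subinterval of $(0,2)$, the results above show that the counterexamples, if
there are any, form a compact set modulo scaling and diffeomorphisms, and that
this set is isolated from the symmetric solutions.

\end{document}
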